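\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the asymptotics of time fractional heat kernels for convolution type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kondratiev, Piatnitski and Zhizhina found the large time behaviour, in six space-time regions, of the fundamental solution of $\partial_t^\alpha w=a*w-w$, where $0<\alpha<1$ and $a$ is an even probability density with super-exponential decay. We give a short proof of their theorem under the same assumptions. All six statements follow from a one-line exponential bound and a single Fourier estimate. The moderate and the large deviations become two cases of one uniform two-sided inequality.
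\end{abstract}

\section{Introduction and main results}\label{s_int}

A particle that is held in traps for long periods spreads more slowly than a diffusion. A standard model of this effect is a Markov process whose clock is an independent inverse stable subordinator. The resulting process is governed by an equation with a fractional time derivative \cite{BM,MS}. Its heat kernel is an average of the original heat kernel over time, and for many diffusions and stable-like processes this leads to two-sided estimates \cite{CKKW}.

The case of a continuous time random walk in $\mathbb R^d$ with light-tailed jumps was treated by Kondratiev, Piatnitski and Zhizhina \cite{KPZ}. They study the problem
\begin{equation}\label{problem}
\partial_t^\alpha w=a*w-w,\qquad w|_{t=0}=\delta_0,
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$. Their proof rests on the moderate and large deviation theorems obtained in \cite{GKPZ} for $\alpha=1$, and on separate decompositions of an integral and of a series in the different regions. The aim of this paper is to prove their theorem directly. No result of \cite{KPZ} or \cite{GKPZ} is used in the proof.

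As in \cite{KPZ}, the kernel $a$ is a continuous even probability density on $\mathbb R^d$, and
\begin{equation}\label{tail}
a(x)\le C_1e^{-b|x|^\rho}\qquad\text{for some } b>0,\ \rho>1.
\end{equation}
Its covariance matrix $\sigma$ is positive definite. For $\alpha=1$ the fundamental solution at time $\tau$ is $e^{-\tau}\delta_0+q(\cdot,\tau)$, where
\begin{equation}\label{q}
q(x,\tau)=e^{-\tau}\sum_{k=1}^\infty\frac{\tau^k}{k!}\,a^{*k}(x).
\end{equation}

Let $W_\alpha$ be the density of the inverse $\alpha$-stable subordinator at time $1$, also called the M-Wright function. Let $E_\alpha$ be the Mittag-Leffler function. We need the following classical facts, see \cite{UZ,MMP} and \cite[Proposition 3.6]{GKMR}. The probability density $W_\alpha$ is continuous and strictly positive on $[0,\infty)$, and
\begin{equation}\label{W}
W_\alpha(s)\sim c_1s^{\frac1{2(1-\alpha)}-1}\exp\big\{-c_2s^{\frac1{1-\alpha}}\big\}\quad\text{as } s\to\infty,
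\end{equation}
with $c_1>0$ and $c_2=(1-\alpha)\alpha^{\frac\alpha{1-\alpha}}$. Moreover,
\begin{equation}\label{ML}
\int_0^\infty W_\alpha(s)e^{zs}ds=E_\alpha(z)\quad(z\in\mathbb R),\qquad
E_\alpha(z)\le C\exp\{z^{1/\alpha}\}\quad(z\ge0).
\end{equation}

The Fourier transform of the solution of \eqref{problem} is $E_\alpha(-t^\alpha(1-\widehat a))$. By \eqref{ML} this gives the usual subordination formula $w=E_\alpha(-t^\alpha)\delta_0+p$, with the regular part
\begin{equation}\label{p}
p(x,t)=\int_0^\infty W_\alpha(s)\,q(x,Ts)\,ds=\frac1T\int_0^\infty W_\alpha\Big(\frac\tau T\Big)q(x,\tau)\,d\tau .
\end{equation}
Here and below $T=t^\alpha$.

For $\gamma\in\mathbb R^d$ denote
$$
M(\gamma)=\int e^{\gamma\cdot y}a(y)\,dy,\qquad \psi(\gamma)=M(\gamma)-1,\qquad Q(\gamma)=\tfrac12(\sigma\gamma,\gamma),
$$
and let $\sigma_\gamma$ be the Hessian of $\psi$ at $\gamma$. By \eqref{tail}, $M$ extends to an entire function. Since $a$ is even, $\psi(\gamma)=\int(\cosh(\gamma\cdot y)-1)a(y)\,dy$. Hence
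\begin{equation}\label{psi}
\psi\ge Q,\qquad \psi(\gamma)\sim Q(\gamma)\ \text{ as }\gamma\to0,\qquad \sigma_\gamma\ge\sigma_0=\sigma .
\end{equation}
The asymptotics of $p$ are expressed through the Gaussian densities
\begin{equation}\label{Psi}
\Psi_\gamma(v,s)=\frac1{(\det\sigma_\gamma)^{1/2}(2\pi s)^{d/2}}\exp\Big\{-\frac{(\sigma_\gamma^{-1}v,v)}{2s}\Big\},\qquad \Psi=\Psi_0,
\end{equation}
and the rate function
\begin{equation}\label{F}
\mathtt F(v)=\max_{\gamma\in\mathbb R^d}\big\{\gamma\cdot v-\psi(\gamma)^{1/\alpha}\big\}.
\end{equation}
The maximum exists because $\psi\ge Q$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$, $\alpha$, $a$, and on the number $R$ when one has been fixed. We write $f\asymp g$ if $cg\le f\le Cg$.

\begin{theorem}[\cite{KPZ}]\label{t_main}
Let $R>0$ and $v\in\mathbb R^d\setminus\{0\}$. The following holds as $t\to\infty$.

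\medskip\noindent
1) (Bounded $x$.) For $|x|\le R$,
$$
p(x,t)\asymp\begin{cases}t^{-\alpha/2},&d=1,\\ t^{-\alpha}\log t,&d=2,\\ t^{-\alpha},&d\ge3.\end{cases}
$$

\noindent
2) (Subnormal deviations.) For $1\ll|x|\ll t^{\alpha/2}$,
$$
p(x,t)\asymp\begin{cases}t^{-\alpha/2},&d=1,\\ t^{-\alpha}\log\big(t^\alpha/|x|^2\big),&d=2,\\ t^{-\alpha}|x|^{2-d},&d\ge3.\end{cases}
$$

\noindent
3) (Normal deviations.) For $x/t^{\alpha/2}\to v$,
$$
p(x,t)=t^{-\frac{d\alpha}2}\int_0^\infty W_\alpha(s)\Psi(v,s)\,ds\,\big(1+o(1)\big).
$$

\noindent
4) (Moderate deviations.) For $x/t^\beta\to v$ with $\frac\alpha2<\beta<1$,
$$
p(x,t)=\exp\big\{-K_v\,t^{\frac{2\beta-\alpha}{2-\alpha}}(1+o(1))\big\},\qquad
K_v=(2-\alpha)\alpha^{\frac\alpha{2-\alpha}}\big(\tfrac12(\sigma^{-1}v,v)\big)^{\frac1{2-\alpha}}.
$$

\noindent
5) (Large deviations.) For $x/t\to v$,
$$
p(x,t)=\exp\big\{-\mathtt F(v)\,t\,(1+o(1))\big\}.
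$$

\noindent
6) (Extra large deviations.) For $|x|\gg t$,
$$
p(x,t)\le\exp\Big\{-c\,|x|\Big(\log\frac{|x|}t\Big)^{\frac{\rho-1}\rho}\Big\}.
$$
\end{theorem}

\begin{remark}
In \cite{KPZ} the exponent $\rho$ is called $p$, and $\mathtt F$ is defined by a longer formula. We check in the Appendix that the two definitions agree. The formula for $\Psi$ printed in \cite{KPZ} has $s$ in place of $2s$ in the exponent. This is a misprint, since $\Psi(\cdot,1)$ is used there as the limit density in the local central limit theorem.
\end{remark}

Everything we need to know about $q$ is contained in the next statement, which is proved in the Appendix. Put $a_\gamma(y)=e^{\gamma\cdot y}a(y)$.

\begin{proposition}\label{p_tilt}
For all $\gamma,x\in\mathbb R^d$ and $\tau>0$,
\begin{equation}\label{chernoff}
q(x,\tau)\le\|a_\gamma\|_\infty\,e^{-\gamma\cdot x+\tau\psi(\gamma)}.
\end{equation}
For every $R>0$, uniformly in $|\gamma|\le R$, $x\in\mathbb R^d$ and $\tau\ge1$,
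\begin{equation}\label{llt}
q(x,\tau)=e^{-\gamma\cdot x+\tau\psi(\gamma)}\Big[\Psi_\gamma\big(x-\tau\nabla\psi(\gamma),\tau\big)+O\big(\tau^{-\frac{d+1}2}\big)\Big].
\end{equation}
\end{proposition}

\begin{corollary}\label{c_bounds}
For all $x\in\mathbb R^d$ and $\tau>0$,
\begin{equation}\label{up}
q(x,\tau)\le C(1+\tau+|x|^2)^{-d/2}.
\end{equation}
For every $R>0$ there is $\tau_0=\tau_0(R)\ge1$ such that
\begin{equation}\label{low}
q(x,\tau)\ge c\,\tau^{-d/2}e^{-\gamma\cdot x+\tau\psi(\gamma)}
\quad\text{if }\ |\gamma|\le R,\ \ \tau\ge\tau_0,\ \ |x-\tau\nabla\psi(\gamma)|\le\sqrt\tau.
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{up} take $\gamma$ in the direction of $x$ (in any direction if $x=0$). If $\tau\le1$, then \eqref{chernoff} with $|\gamma|=1$ gives $q\le Ce^{-|x|}$. If $\tau\ge1$, let $|\gamma|=\tau^{-1/2}$. Then $\tau\psi(\gamma)\le C$, and \eqref{llt} gives $q\le C\tau^{-d/2}e^{-|x|/\sqrt\tau}$. Both bounds imply \eqref{up}.

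Under the conditions of \eqref{low} the Gaussian term in \eqref{llt} is at least $c\tau^{-d/2}$. It therefore dominates the error term once $\tau_0$ is large.
\end{proof}

\begin{remark}
The tools used here are known. Formula \eqref{llt} is a saddle-point approximation in the tradition of Esscher, Cram\'er and Daniels, see \cite{Da,Je}. Its proof follows the Fourier proof of the local limit theorem \cite[Chapters XV and XVI]{Fe}, together with a symmetrization that appears in Knopova and Schilling \cite[Section 4]{KS}. In \cite[Section 3.6]{GKPZ} exponential tilting and a uniform local limit theorem are applied to the individual powers $a^{*k}$. Starting from \eqref{p} and selecting an optimal value of $\tau$ for the lower bounds are ideas of \cite{KPZ}. For $d=1$, Beghin and Macci \cite{BeMa} obtained the rates \eqref{F} and $K_v$ from \eqref{ML} and the G\"artner--Ellis theorem, for probabilities of sets rather than for the density.

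The simplification has two sources. First, we tilt the series \eqref{q} as a whole, so the dominant values of $k$ never have to be located. Second, for the upper bounds in 4)--6) we integrate in $\tau$ before choosing $\gamma$, so the integral \eqref{p} does not have to be divided.
\end{remark}

\section{Subnormal deviations region}\label{s_sub}

One estimate covers both bounded and growing $|x|$.

\begin{theorem}\label{t_sub}
Let $\ell=\tau_0(1)+|x|^2$. If $T\ge2\ell$, then
$$
p(x,t)\asymp\frac1T\int_\ell^T\tau^{-d/2}d\tau .
$$
\end{theorem}

\begin{proof}
For $\ell\le\tau\le T$ we have $W_\alpha(\tau/T)\ge c$, and $q(x,\tau)\ge c\tau^{-d/2}$ by \eqref{low} with $\gamma=0$. Inserting this in \eqref{p} gives the lower bound.

By \eqref{up}, $q(x,\tau)\le C\max\{\ell,\tau\}^{-d/2}$. Since $W_\alpha$ is a bounded probability density,
$$
p(x,t)\le\frac CT\Big(\ell^{1-d/2}+\int_\ell^T\tau^{-d/2}d\tau+T^{1-d/2}\Big).
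$$
The first and the last terms in the parentheses are constant multiples of the integrals of $\tau^{-d/2}$ over $[\ell,2\ell]$ and $[T/2,T]$. Both intervals lie in $[\ell,T]$, and the upper bound follows.
\end{proof}

For $T\ge2\ell$ the integral in Theorem \ref{t_sub} is of order $T^{1/2}$ if $d=1$, equals $\log(T/\ell)$ if $d=2$, and is of order $\ell^{1-d/2}$ if $d\ge3$. In statement 1) of Theorem \ref{t_main} we have $\ell\asymp1$. In statement 2) we have $\ell\sim|x|^2$ and $T/\ell\to\infty$. Both statements follow.

\section{Normal deviations region}\label{s_norm}

Let $x/\sqrt T\to v\ne0$. For every fixed $s>0$, formula \eqref{llt} with $\gamma=0$ gives
$$
T^{d/2}q(x,Ts)=\Psi\big(x/\sqrt T,s\big)+O\big(T^{-1/2}s^{-\frac{d+1}2}\big)\longrightarrow\Psi(v,s).
$$
By \eqref{up} the left-hand side is at most $C(|x|/\sqrt T)^{-d}$ for all $s$, and this bound stays finite as $t\to\infty$. Dominated convergence in \eqref{p} yields
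$$
T^{d/2}p(x,t)\longrightarrow\int_0^\infty W_\alpha(s)\Psi(v,s)\,ds>0,
$$
which is statement 3).

\section{Moderate and large deviations regions}\label{s_large}

Integrating \eqref{chernoff} in \eqref{p} and using \eqref{ML}, we obtain for all $\gamma,x\in\mathbb R^d$ and $t>0$
\begin{equation}\label{master}
p(x,t)\le\|a_\gamma\|_\infty e^{-\gamma\cdot x}E_\alpha\big(t^\alpha\psi(\gamma)\big)
\le C\|a_\gamma\|_\infty\exp\big\{-\gamma\cdot x+t\psi(\gamma)^{1/\alpha}\big\}.
\end{equation}
For the best $\gamma$ this bound is sharp up to a power of $t$.

\begin{theorem}\label{t_large}
Let $R>0$. For all sufficiently large $t$ and all $x$ with $t^{\alpha/2}\le|x|\le Rt$,
\begin{equation}\label{two}
c\,t^{-1-\frac d2}\,e^{-t\mathtt F(x/t)}\le p(x,t)\le C\,e^{-t\mathtt F(x/t)}.
\end{equation}
\end{theorem}

\begin{proof}
Put $v=x/t$ and let $\gamma$ be a maximizer in \eqref{F}. Since $\mathtt F(v)\ge0$, we have $Q(\gamma)^{1/\alpha}\le\psi(\gamma)^{1/\alpha}\le R|\gamma|$. Hence $|\gamma|\le C$, and \eqref{master} gives the upper bound.

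At the maximum the gradient vanishes, that is,
\begin{equation}\label{eta}
v=\eta\nabla\psi(\gamma),\qquad\text{where }\ \eta=\alpha^{-1}\psi(\gamma)^{\frac1\alpha-1}.
\end{equation}
For this $\eta$ we have $\eta\psi(\gamma)=\frac1\alpha\psi(\gamma)^{1/\alpha}$ and $c_2\eta^{\frac1{1-\alpha}}=\frac{1-\alpha}\alpha\psi(\gamma)^{1/\alpha}$. Therefore
\begin{equation}\label{split}
\mathtt F(v)=\gamma\cdot v-\eta\psi(\gamma)+c_2\eta^{\frac1{1-\alpha}}.
\end{equation}

We keep in \eqref{p} only the interval $t\eta\le\tau\le t\eta+1$. Because $\gamma$ is bounded, \eqref{eta} gives $\eta\le C$ and $t\eta\ge c|x|\ge ct^{\alpha/2}$. On this interval we thus have $ct^{\alpha/2}\le\tau\le Ct$ and $|x-\tau\nabla\psi(\gamma)|\le|\nabla\psi(\gamma)|\le C$. So \eqref{low} applies for large $t$, and
$$
q(x,\tau)\ge c\,t^{-d/2}\exp\big\{-t\big(\gamma\cdot v-\eta\psi(\gamma)\big)\big\}.
$$
Next, \eqref{W} and the positivity of $W_\alpha$ imply $W_\alpha(s)\ge c(1+s)^{-1}\exp\{-c_2s^{\frac1{1-\alpha}}\}$ for all $s\ge0$. For $s=\tau/T$ we have $s\le Ct^{1-\alpha}$ and
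$$
s^{\frac1{1-\alpha}}=t\,(\tau/t)^{\frac1{1-\alpha}}\le t\,(\eta+1/t)^{\frac1{1-\alpha}}\le t\eta^{\frac1{1-\alpha}}+C .
$$
Hence
$$
T^{-1}W_\alpha(\tau/T)\ge c\,t^{-1}\exp\big\{-c_2t\eta^{\frac1{1-\alpha}}\big\}.
$$
Multiply the bounds for $q$ and $W_\alpha$, integrate over the unit interval, and use \eqref{split}. This gives the lower bound in \eqref{two}.
\end{proof}

\subsection{The case $x/t^\beta\to v$ with $\frac\alpha2<\beta<1$}

We claim that
\begin{equation}\label{small}
\mathtt F(u)\sim K_u\qquad\text{as } u\to0 .
\end{equation}
Replace $\psi$ by $Q$ in \eqref{F}, and put $A=\frac12(\sigma^{-1}u,u)$. On the ellipsoid $Q(\gamma)=z$ the maximum of $\gamma\cdot u$ is $2\sqrt{Az}$. The function $2\sqrt{Az}-z^{1/\alpha}$ is largest when $z^{1/\alpha}=(\alpha^2A)^{\frac1{2-\alpha}}$, and its value there is $K_u$. Thus
$$
\max_\gamma\big\{\gamma\cdot u-Q(\gamma)^{1/\alpha}\big\}=K_u,
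$$
and the maximizer $\gamma_u$ satisfies $Q(\gamma_u)^{1/\alpha}=\frac\alpha{2-\alpha}K_u$. In particular $\gamma_u\to0$ as $u\to0$. By \eqref{psi},
$$
K_u\ge\mathtt F(u)\ge K_u-\big(\psi(\gamma_u)^{1/\alpha}-Q(\gamma_u)^{1/\alpha}\big)=K_u(1-o(1)),
$$
which proves \eqref{small}.

The function $u\mapsto K_u$ is continuous and homogeneous of degree $\frac2{2-\alpha}$. Hence $t\mathtt F(x/t)\sim K_v\,t^{\frac{2\beta-\alpha}{2-\alpha}}$. This quantity grows faster than $\log t$, so \eqref{two} implies statement 4).

\subsection{The case $x/t\to v$}

The function $\mathtt F$ is finite and convex, hence continuous. Also $\mathtt F(v)>0$, because $\psi(\gamma)^{1/\alpha}=o(|\gamma|)$ as $\gamma\to0$. Therefore $t\mathtt F(x/t)\sim t\mathtt F(v)$, and \eqref{two} implies statement 5).

\section{Extra large deviations region}\label{s_extra}

It remains to make one more choice of $\gamma$ in \eqref{master}. Let $\rho'=\frac\rho{\rho-1}$. By Young's inequality, $\gamma\cdot y-\frac b2|y|^\rho\le B|\gamma|^{\rho'}$ for some $B>0$. Together with \eqref{tail} this gives
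$$
\|a_\gamma\|_\infty+M(\gamma)\le C\exp\big\{B|\gamma|^{\rho'}\big\}.
$$
Let $t\ge1$ and $r=|x|/t>1$. Take $\gamma$ in the direction of $x$, with $B|\gamma|^{\rho'}=\alpha\log r$. Then $\|a_\gamma\|_\infty\le Cr^\alpha\le C|x|$ and $t\psi(\gamma)^{1/\alpha}\le Ctr=C|x|$. By \eqref{master},
$$
p(x,t)\le\exp\big\{-|x|\,(|\gamma|-C)\big\},\qquad |\gamma|=\Big(\frac\alpha B\log r\Big)^{\frac{\rho-1}\rho}.
$$
For large $r$ we have $|\gamma|-C\ge\frac12|\gamma|$. This proves statement 6) and completes the proof of Theorem \ref{t_main}.

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{p_tilt}]
Write $M$ for $M(\gamma)$, so that $M\ge1$. Since $e^{\gamma\cdot x}a^{*k}(x)=a_\gamma^{*k}(x)$, we have
\begin{equation}\label{tilted}
e^{\gamma\cdot x-\tau\psi(\gamma)}q(x,\tau)=e^{-\tau M}\sum_{k=1}^\infty\frac{\tau^k}{k!}\,a_\gamma^{*k}(x).
\end{equation}
The bound $a_\gamma^{*k}\le\|a_\gamma\|_\infty M^{k-1}\le\|a_\gamma\|_\infty M^k$ now gives \eqref{chernoff}.

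Let $|\gamma|\le R$ and $\tau\ge1$. The term $k=1$ in \eqref{tilted} is $O(\tau e^{-\tau})$. Denote by $h(x)$ the sum of the remaining terms, and put $g(x)=\Psi_\gamma(x-\tau\nabla\psi(\gamma),\tau)$. Both functions are continuous and integrable. By Fourier inversion, \eqref{llt} will follow from
\begin{equation}\label{goal}
\|\widehat h-\widehat g\|_{L^1}\le C\tau^{-\frac{d+1}2}.
\end{equation}
With the convention $\widehat f(\xi)=\int e^{i\xi\cdot y}f(y)\,dy$ we have
\begin{align*}
\widehat h(\xi)&=e^{-\tau M}\big(e^{\tau z}-1-\tau z\big), & z&=\widehat{a_\gamma}(\xi)=M(\gamma+i\xi),\\
\widehat g(\xi)&=e^{\tau\omega}, & \omega&=i\xi\cdot\nabla\psi(\gamma)-\tfrac12(\sigma_\gamma\xi,\xi).
\end{align*}
Because $a$ is even,
\begin{equation}\label{cosh}
M-\operatorname{Re}z=\int\big(1-\cos(\xi\cdot y)\big)\cosh(\gamma\cdot y)\,a(y)\,dy\ge1-\widehat a(\xi)\ge\kappa\min\{|\xi|^2,1\}
\end{equation}
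for some $\kappa\in(0,1)$. The last inequality holds because $1-\widehat a(\xi)\sim Q(\xi)$ at the origin, $\widehat a(\xi)<1$ for $\xi\ne0$, and $\widehat a(\xi)\to0$ at infinity. Decreasing $\kappa$ if necessary, we also have $\operatorname{Re}\omega\le-Q(\xi)\le-\kappa|\xi|^2$.

\medskip\noindent
{\sl Step 1: $|\xi|\le1$.} Here $\widehat h=e^{\tau(z-M)}+O(\tau e^{-\tau})$, since $|z|\le M\le C$. By Taylor's formula, $|z-M-\omega|\le C|\xi|^3$. The real parts of $z-M$ and $\omega$ are both at most $-\kappa|\xi|^2$, so
$$
|\widehat h-\widehat g|\le C\tau|\xi|^3e^{-\kappa\tau|\xi|^2}+C\tau e^{-\tau}.
$$
The integral of the right-hand side over the unit ball is $O(\tau^{-\frac{d+1}2})$.

\medskip\noindent
{\sl Step 2: $|\xi|>1$.} By \eqref{cosh} and $M\ge1$, we have $\operatorname{Re}(\theta z-M)\le-\kappa$ for $0\le\theta\le1$. Therefore
$$
|\widehat h|=\Big|\tau^2z^2\int_0^1(1-\theta)e^{\tau(\theta z-M)}d\theta\Big|\le\tau^2e^{-\kappa\tau}|z|^2 .
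$$
By Plancherel's theorem, $\int|z|^2d\xi=(2\pi)^d\|a_\gamma\|_{L^2}^2\le C$. Also $|\widehat g|\le e^{-\kappa(\tau-1)}e^{-\kappa|\xi|^2}$. So this region contributes $O(\tau^2e^{-\kappa\tau})$, and \eqref{goal} is proved.
\end{proof}

Finally we check that \eqref{F} is the rate function of \cite{KPZ}. Let $I$ be the Legendre transform of $L=\log M$. In \cite{KPZ} the rate is defined for $v\ne0$ as
\begin{equation}\label{old}
\min_{\mu>0}\Big\{c_2\mu^{\frac1{1-\alpha}}+\mu\,\Phi\Big(\frac v\mu\Big)\Big\},\qquad
\Phi(u)=1-\frac1\lambda\big(1+\log\lambda-I(\lambda u)\big),
\end{equation}
where $\lambda>0$ solves $\log\lambda=I(\lambda u)-\lambda u\cdot\nabla I(\lambda u)$.

\begin{proposition}\label{p_same}
The minimum in \eqref{old} equals $\mathtt F(v)$.
\end{proposition}

\begin{proof}
By Legendre duality, $\zeta=\nabla I(\lambda u)$ is equivalent to $\nabla L(\zeta)=\lambda u$, and in that case $I(\lambda u)=\lambda u\cdot\zeta-L(\zeta)$. The equation for $\lambda$ therefore says that $\lambda=1/M(\zeta)$ and $\nabla\psi(\zeta)=u$. The last equation has exactly one solution, namely the maximizer of the strictly concave function $\zeta\cdot u-\psi(\zeta)$. Substitution in \eqref{old} gives
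$$
\Phi(u)=\max_\zeta\{\zeta\cdot u-\psi(\zeta)\}.
$$
Now let $\gamma$ and $\eta$ be as in \eqref{eta}. For every $\mu>0$,
$$
c_2\mu^{\frac1{1-\alpha}}+\mu\,\Phi(v/\mu)\ \ge\ \gamma\cdot v-\mu\psi(\gamma)+c_2\mu^{\frac1{1-\alpha}}\ \ge\ \mathtt F(v).
$$
The second inequality holds because the middle expression is convex in $\mu$, is stationary at $\mu=\eta$, and equals $\mathtt F(v)$ there by \eqref{split}. At $\mu=\eta$ the first inequality is also an equality, since $\nabla\psi(\gamma)=v/\eta$.
\end{proof}

\end{document}
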